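\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Lam}{\Lambda}
\renewcommand{\phi}{\varphi}
\newcommand{\stm}{\setminus}
\newcommand{\seq}{\subseteq}
\newcommand{\longc}{,\ldots,}
\newcommand{\longp}{+\dotsb+}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sp}{Sp}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{A Cauchy--Davenport Theorem for Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip=16pt

\begin{abstract}
Let $B_1\longc B_k$ be bases of an $n$-dimensional vector space over a field
of characteristic $p$. We prove that if $p>2k$, then their multiset union has
at least $(k+1)^n$ distinct subset sums, with equality only when the bases
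coincide up to the signs of their vectors. This was known in characteristic
zero; in characteristic $p$, for $k$ and $p$ large, the known estimate was
about $(\pi k)^{n/2}$. More generally, we obtain a Cauchy--Davenport theorem
for the images of product sets under linear maps of arbitrary rank.

We also show that two bases in characteristic $3$ have at least $8^{n/2}$
subset sums. Together, these results determine in every odd characteristic the
best constant in the $(8/3)^n$ estimate of Lev, Muzychuk, and Pinchasi.

As an application, we find the smallest number of translates of a $p$-oblique
lattice that can cover the vertices of the unit cube, whenever $p>2k$.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

For a finite multiset $B$ in an abelian group, let $B^\ast$ be the set of all
subset sums of $B$. The subset sums of a multiset union $B_1\cup\dotsb\cup B_k$
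then form the sumset $B_1^\ast\longp B_k^\ast$. We are concerned with how small
this sumset can be when $B_1\longc B_k$ are bases of a vector space.

The question originates in the \emph{additive basis conjecture} of Jaeger,
Linial, Payan, and Tarsi \cite{b:jlpt}, according to which the sumset is the
whole space $\F_p^n$ once $k$ is large enough in terms of the prime $p$ alone.
Alon, Linial, and Meshulam \cite{b:alm} proved this with $k=O_p(\log n)$. The
conjecture has recently been established with $k=2(p-1)$, by Yu for $p=3$ and
by Keevash and by Zhou in general; see \cite{b:k}.

Much less is known about the size of the sumset before it fills the space. Lev,
Muzychuk, and Pinchasi \cite{b:lmp} showed that in characteristic zero, $k$
bases of an $n$-dimensional space satisfy
  $$ |B_1^\ast\longp B_k^\ast| \ge (k+1)^n, $$
which is sharp for identical bases. In odd characteristic $p$ they obtained a
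second-moment estimate which, for $k<p$, reads
  $$ |B_1^\ast\longp B_k^\ast| \ge \left(4^k\Big/\binom{2k}k\right)^n; $$
the base here is asymptotic to $\sqrt{\pi k}$. For $k=2$ this gives $(8/3)^n$.
They doubted that $8/3$ is the true constant, and pointed out that in
characteristic $3$ the true constant is at most $\sqrt8$. The theorem of
Keevash yields the lower bound $p^{kn/(2p-2)}$ for $k\le2p-2$
\cite[Corollary~1.5]{b:k}; thus, $p-1$ bases have at least $p^{n/2}$ subset
sums.

Our main result is that the characteristic-zero estimate of \cite{b:lmp},
including its version for sets of unequal ranks, remains true as long as
$p>2k$. No relation between $p$ and the dimension is required.

\begin{theorem}\label{t:main}
Let $k$ be a positive integer, and let $V$ be a vector space over a field of
characteristic $p>2k$. Then for any finite subsets $B_1\longc B_k\seq V$,
  $$ |B_1^\ast\longp B_k^\ast| \ge \prod_{j=1}^k
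                                      \left(1+\frac1j\right)^{\rk(B_j)}. $$
In particular, if $\dim V=n$ and all $B_j$ are bases of $V$, then
  $$ |B_1^\ast\longp B_k^\ast| \ge (k+1)^n, $$
and equality holds if and only if every $B_j$ is obtained from $B_1$ by
changing the signs of some vectors.
\end{theorem}

For odd $p$ it follows that already $(p-1)/2$ bases of $\F_p^n$ have at least
$((p+1)/2)^n$ subset sums. The condition $p>2k$ can be relaxed by at most a
factor of two, since the estimate fails for $k=p-1$. To see this, take $p-2$
copies of the basis $\{e_1,e_2\}$ of $\F_p^2$ along with the basis
$\{e_1+e_2,e_1-e_2\}$; the vector $-e_2$ is not a subset sum.

We deduce Theorem~\ref{t:main} from a result in which the coefficients of each
vector range over an arbitrary set. For $A\seq\F_p$ and a vector $v$, write
$Av:=\{av\colon a\in A\}$.

\begin{theorem}\label{t:maps}
Let $p>2k$ be a prime, let $v_1\longc v_N$ be vectors in a vector space over
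$\F_p$, and let $A_1\longc A_N\seq\F_p$ be non-empty. Suppose that each of the
sets $I_1\longc I_k\seq[1,N]$ indexes a linearly independent system of vectors,
and that every $i\in[1,N]$ belongs to fewer than $|A_i|$ of these sets. Then
  $$ |A_1v_1\longp A_Nv_N| \ge \prod_{j=1}^k\left(1+\frac1j\right)^{|I_j|}. $$
\end{theorem}

For example, if $M_1\longc M_s\in{\rm GL}_n(\F_p)$ and
$|A_1|\longp|A_s|-s<p/2$, then
  $$ |M_1(A_1^n)\longp M_s(A_s^n)| \ge (|A_1|\longp|A_s|-s+1)^n. $$
This is sharp, and for $n=1$ it is the Cauchy--Davenport inequality in the
corresponding range. Images of product sets under linear maps over $\F_p$ were
studied by Herdade, Kim, and Kopparty \cite{b:hkk}, and by Kim and Potukuchi
\cite{b:kp}. Their estimate is built on a single linear dependence among the
vectors $v_i$, whereas Theorem~\ref{t:maps} is designed for the case where
there are many.

For two bases, the only odd characteristic left out of Theorem~\ref{t:main} is
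$p=3$. Here the answer is different, and so is the proof.

\begin{theorem}\label{t:three}
Let $V$ be a vector space over a field of characteristic $3$. Then for any
finite subsets $B_1,B_2\seq V$,
  $$ |B_1^\ast+B_2^\ast| \ge 2^{\rk(B_1)+\rk(B_2)/2}. $$
In particular, if $\dim V=n$ and $B_1,B_2$ are bases of $V$, then
$|B_1^\ast+B_2^\ast|\ge8^{n/2}$.
\end{theorem}

Direct sums of the example above with $p=3$ attain equality for every even $n$,
as observed in \cite{b:lmp}. Consequently, the best constant in place of $8/3$
is $\sqrt8$ in characteristic $3$, and is $3$ in every larger characteristic.

Our proof of Theorem~\ref{t:maps} starts from familiar ingredients: the group
algebra, used as in Olson's work \cite{b:o} and in \cite{b:alm}; the space
spanned by products of vectors from a list, studied in characteristic zero in
the theory of power ideals \cite{b:ap}; and down-sets, handled one coordinate
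at a time as in \cite{b:gt}. Adding a basis lengthens every line of a suitable
down-set by one, unless the line already has $p$ points. These saturated lines
are the obstacle in characteristic $p$. The new idea is to follow the Hilbert
series of the space of products rather than its dimension, evaluating the
series at a different point after each basis is added. The series does not
depend on the coordinates, so every basis can be treated in its own
coordinates, and the change of the evaluation point pays for the saturated
lines.

Section~\ref{s:lattice} translates our results into the language of lattice
coverings. We emphasize that two questions are not settled here: whether the
bound $(k+1)^n$ persists for $p/2<k\le p-2$, and the strong form of the
additive basis conjecture, which asserts that $p$ bases fill the space.

\section{The proofs}

By a \emph{list} we mean a finite multiset of vectors, and unions of lists are
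multiset unions. If $F$ is a sublist of $E$, then $E/F$ denotes the image of
$E\stm F$ in the quotient of the ambient space by $\Sp F$. We use the matroid
union theorem of Edmonds and Nash-Williams \cite[Section~11.3]{b:ox}: given
matroids on a finite set $E$ with rank functions $r_1\longc r_j$, the largest
union of $j$ sets, the $i$th of which is independent in the $i$th matroid, has
size
\begin{equation}\label{e:union}
  \min_{F\seq E}\big(|E\stm F|+r_1(F)\longp r_j(F)\big).
\end{equation}

For an $n$-dimensional vector space $V$ over $\F_p$, let $R(V)$ be the quotient
of the symmetric algebra of $V$ by the ideal generated by the powers $v^p$ with
$v\in V$. This is a graded algebra. Since $v\mapsto v^p$ is additive, for
\emph{every} basis $t_1\longc t_n$ of $V$ we have
  $$ R(V)=\F_p[t_1\longc t_n]/(t_1^p\longc t_n^p). $$
Given a list $E$ in $V$, let $P(E)$ be the subspace of $R(V)$ spanned by the
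products of all sublists of $E$, the empty product being $1$. It is a graded
subspace, and it does not change if $V$ is replaced with $\Sp E$.

\begin{lemma}\label{l:group}
Let $v_1\longc v_N\in V$ be non-zero, and let $A_1\longc A_N\seq\F_p$. If the
list $E$ consists of $m_i$ copies of $v_i$ for each $i\in[1,N]$, where
$0\le m_i<|A_i|$, then
  $$ |A_1v_1\longp A_Nv_N|\ge\dim P(E). $$
\end{lemma}

\begin{proof}
Write the elements of the group algebra $\F_p[V]$ as linear combinations of
symbols $X^v$, and filter this algebra by the powers of its augmentation ideal.
The associated graded algebra is $R(V)$, with $X^v-1$ having leading form $v$
for $v\ne0$. For a subspace $M\le\F_p[V]$, let $\gr M\le R(V)$ be spanned by
the leading forms (the terms of lowest degree) of the elements of $M$. Then
$\dim\gr M=\dim M$ and $\gr M\cdot\gr M'\seq\gr(MM')$.

Let $M_i$ be the span of the elements $X^{av_i}$ with $a\in A_i$. We have
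$X^{av_i}=\sum_{j=0}^{p-1}\binom aj(X^{v_i}-1)^j$, and the square matrix
$\big(\binom aj\big)$ with $a\in A_i$ and $0\le j<|A_i|$ is invertible, being
equivalent to a Vandermonde matrix. Hence $\gr M_i$ contains
$1,v_i\longc v_i^{m_i}$, and therefore $P(E)\seq\gr(M_1\dotsb M_N)$. The
dimension of $M_1\dotsb M_N$ is the size of the sumset.
\end{proof}

\begin{lemma}\label{l:product}
If $F$ is a sublist of $E$, then $\dim P(E)\ge\dim P(F)\cdot\dim P(E/F)$.
\end{lemma}

\begin{proof}
Let $U:=\Sp F$. The algebra $R(V)$ is a free module over the local ring $R(U)$,
and $R(V)/UR(V)=R(V/U)$. Choose elements of $P(E\stm F)$ whose images in
$R(V/U)$ form a basis of $P(E/F)$. By Nakayama's lemma they are part of an
$R(U)$-basis of $R(V)$. Their products with the elements of a basis of $P(F)$
are thus linearly independent elements of $P(E)$.
\end{proof}

The evaluation points mentioned in the introduction are supplied by the
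following inequality, which is proved in the Appendix. It is the only place
where the assumption $p>2k$ enters the lower bounds.

\begin{proposition}\label{p:weights}
Let $k\ge1$ and $p>2k$ be integers. For $j\in[1,k]$, let $u_j$ be the positive
root of $u+u^2\longp u^j=k$, so that $k=u_1>u_2>\dotsb>u_k=1$. Then for all
$j\in[1,k-1]$ and $x\in[1,p]$,
  $$ \sum_{a=0}^{\min\{x,p-1\}}u_{j+1}^{\,j+1-a}
                                   \ge \sum_{a=0}^{x-1}u_j^{\,j-a}, $$
and the inequality is strict unless $x\in\{j,j+1\}$.
\end{proposition}

\begin{proposition}\label{p:core}
Let $p>2k$, and suppose that $E$ is the union of $k-1$ bases of the
$n$-dimensional space $V$ and a linearly independent set of size $r$. Then
  $$ \dim P(E)\ge k^{n-r}(k+1)^r. $$
\end{proposition}

\begin{proof}
For a list $F$ in $V$, denote by $P(F)_d$ the component of $P(F)$ of degree
$d$, and put
  $$ T_j(F):=\sum_{d\ge0}u_j^{\,jn-d}\dim P(F)_d;\quad j\in[1,k]. $$
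If $F$ is a linearly independent set of size $r$, then
$T_1(F)=k^n(1+1/k)^r$. Also, $T_k(E)=\dim P(E)$ because $u_k=1$. It therefore
suffices to show that for every list $F$ and every basis $B$ of $V$,
\begin{equation}\label{e:step}
  T_{j+1}(F\cup B)\ge T_j(F);\quad j\in[1,k-1].
\end{equation}

Write $B=\{t_1\longc t_n\}$ and $Q:=[0,p-1]^n$. The monomials $t^a$ with
$a\in Q$ form a basis of $R(V)$; order them lexicographically, with
$t_1>\dotsb>t_n$. Let $D(F)\seq Q$ be the set of exponents of the largest
monomials of the non-zero elements of $P(F)$. As $P(F)$ is graded,
$\dim P(F)_d$ is the number of $a\in D(F)$ with $a_1\longp a_n=d$. Hence
\begin{equation}\label{e:weight}
  T_j(F)=\sum_{a\in D(F)}\ \prod_{i=1}^n u_j^{\,j-a_i}.
\end{equation}

We need two properties of these sets. First, $D(F)$ is a down-set: if
$a\in D(F)$ and $a_i>0$, then $a-e_i\in D(F)$, where $e_i$ is the $i$th unit
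vector. Indeed, the derivation $\partial/\partial t_i$ is well defined on
$R(V)$, and it preserves $P(F)$ by the product rule. If $g$ has largest
monomial $t^a$ with $0<a_i<p$, then $\partial g/\partial t_i$ has largest
monomial $t^{a-e_i}$. Second,
\begin{equation}\label{e:incl}
  \big(D(F)+\{0,1\}^n\big)\cap Q\seq D(F\cup B).
\end{equation}
Indeed, if $g\in P(F)$ has largest monomial $t^a$, and if $b\in\{0,1\}^n$
satisfies $a+b\in Q$, then $t^bg\in P(F\cup B)$ has largest monomial $t^{a+b}$.

Now let $D_0:=D(F)$ and $D_i:=(D_{i-1}+\{0,e_i\})\cap Q$ for $i\in[1,n]$. All
these sets are down-sets, and $D_n$ is the left-hand side of \eqref{e:incl}.
Put
  $$ W_i:=\sum_{a\in D_i}\ \prod_{l\le i}u_{j+1}^{\,j+1-a_l}\,
                             \prod_{l>i}u_j^{\,j-a_l};\quad i\in[0,n]. $$
Consider a line parallel to $e_i$ which meets $D_{i-1}$ in $x\ge1$ points. On
this line, $a_i$ ranges over $[0,x-1]$ in $D_{i-1}$, and over
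$[0,\min\{x,p-1\}]$ in $D_i$. The contributions of the line to $W_i$ and to
$W_{i-1}$ are thus the two sides of the inequality of
Proposition~\ref{p:weights}, multiplied by the same positive number. Summing
over the lines we get $W_i\ge W_{i-1}$. By \eqref{e:weight} and \eqref{e:incl},
  $$ T_{j+1}(F\cup B)\ge W_n\ge\dotsb\ge W_0=T_j(F), $$
which proves \eqref{e:step}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:maps}]
Put $\lambda_j:=\ln(1+1/j)$ for $j\in[1,k]$ and $\lambda_{k+1}:=0$. For a list
$E$, let $\rho_j(E)$ be the largest size of a sublist which is a union of $j$
linearly independent lists. We claim that if $E$ is a union of $k$ linearly
independent lists, then
\begin{equation}\label{e:rho}
  \ln\dim P(E)\ge\sum_{j=1}^k(\lambda_j-\lambda_{j+1})\,\rho_j(E).
\end{equation}
To derive the theorem, let $E$ be the union of the lists $(v_i)_{i\in I_j}$
over $j\in[1,k]$. Then $\rho_j(E)\ge|I_1|\longp|I_j|$, and as the numbers
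$\lambda_j$ decrease, the right-hand side of \eqref{e:rho} is at least
$\sum_j\lambda_j|I_j|$. It remains to apply Lemma~\ref{l:group}, after
discarding the zero vectors among the $v_i$.

We prove \eqref{e:rho} by induction on $|E|$, the empty list being trivial.
Choose a non-empty sublist $E_0$ for which the ratio $d:=|E_0|/\rk(E_0)$ is
largest, and let $m:=\rk(E_0)$ and $E_1:=E/E_0$. We have $1\le d\le k$. By
maximality, every sublist $F$ of either $E_0$ or $E_1$ satisfies
$|F|\le d\rk(F)$. It follows from \eqref{e:union} that
  $$ \rho_j(E_0)=m\min\{j,d\},\qquad
                     \rho_j(E_1)=|E_1|\ \text{ for }j\ge d; $$
in particular, the induction hypothesis applies to $E_1$. Moreover,
\begin{equation}\label{e:sub}
  \rho_j(E)\le\rho_j(E_0)+\rho_j(E_1);\quad j\in[1,k].
\end{equation}
For $j\ge d$ the right-hand side is $|E|$. For $j<d$ we have $\rho_j(E_0)=jm$,
and any linearly independent list becomes linearly independent modulo $\Sp E_0$
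after at most $m$ of its vectors are removed. In view of \eqref{e:sub} and
Lemma~\ref{l:product}, it is enough to verify \eqref{e:rho} for $E_0$.

Write $|E_0|=(\kappa-1)m+r$ with $1\le r\le m$; then $1\le\kappa\le k$. Every
sublist $F$ of $E_0$ satisfies
  $$ |F|\le\Big(\kappa-1+\frac rm\Big)\rk(F)
                          \le(\kappa-1)\rk(F)+\min\{r,\rk(F)\}. $$
Apply \eqref{e:union} to $\kappa-1$ copies of the linear matroid on $E_0$ and
to its truncation to rank $r$. We find that $E_0$ splits into $\kappa$ linearly
independent lists, the last of which has size at most $r$. By counting, these
are $\kappa-1$ bases of $\Sp E_0$ and a set of size $r$.
Proposition~\ref{p:core}, with $\kappa$ in place of $k$, gives
  $$ \ln\dim P(E_0)\ge m\ln\kappa+r\lambda_\kappa
      =m(\lambda_1\longp\lambda_{\kappa-1})+r\lambda_\kappa, $$
and this is the right-hand side of \eqref{e:rho} for $E_0$.
\end{proof}

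\begin{proof}[Proof of Theorem~\ref{t:main}]
Replace each $B_j$ with a maximal linearly independent subset. These subsets
remain independent when $V$ is regarded as a space over $\F_p$, so the
estimates follow from Theorem~\ref{t:maps} with all $A_i=\{0,1\}$.

If the bases $B_j$ agree up to signs, then the sumset is a translate of a box
with $(k+1)^n$ points. Conversely, suppose that the sumset has $(k+1)^n$
elements; we may assume that $k\ge2$. All $B_j$ have the same span over $\F_p$.
For otherwise, after renumbering, some vector of $B_k$ lies outside the
$\F_p$-span of $B_1$, and moving it from $B_k$ to $B_1$ multiplies the bound of
Theorem~\ref{t:maps} by $2k/(k+1)>1$. We can thus assume that $V=\F_p^n$.

By Lemma~\ref{l:group} and \eqref{e:step},
  $$ (k+1)^n\ge T_k(B_1\cup\dotsb\cup B_k)\ge\dotsb\ge T_2(B_1\cup B_2)
                                                  \ge T_1(B_1)=(k+1)^n. $$
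Hence \eqref{e:step} is an equality for $j=1$, $F=B_1$, and
$B=B_2=\{t_1\longc t_n\}$, and so $W_1=W_0$. By Proposition~\ref{p:weights}, no
line parallel to $e_1$ contains three points of the down-set $D(B_1)$; that is,
$2e_1\notin D(B_1)$. Consequently, at most one vector of $B_1$ has a non-zero
$t_1$-coordinate, as the product of two such vectors would have largest
monomial $t_1^2$. The numbering of $B_2$ being arbitrary, the same holds for
every coordinate. Therefore the vectors of $B_1$ are multiples of those of
$B_2$, and by symmetry the same is true of any two of our bases.

The sumset is now a cartesian product of $n$ subsets of $\F_p$, each of the
form $\{0,c_1\}\longp\{0,c_k\}$ with all $c_j\ne0$. By the Cauchy--Davenport
theorem such a set has at least $k+1$ elements. If $c_i\ne\pm c_j$ for some $i$
and $j$, then $|\{0,c_i\}+\{0,c_j\}|=4$, and the set has at least
$\min\{p,k+2\}=k+2$ elements. This completes the proof.
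\end{proof}

We turn to Theorem~\ref{t:three}, and consider for the rest of this section
lists in vector spaces over $\F_3$. Call a list $E$ \emph{sparse} if
$|F|\le2\rk(F)$ for all its sublists $F$; by \eqref{e:union}, this means that
$E$ is a union of two linearly independent lists. A non-empty list $F$ with
$|F|=2\rk(F)$ is \emph{tight}. As usual, a \emph{coloop} of $E$ is a member of
$E$ outside the span of the other members, and a \emph{circuit} is a minimal
linearly dependent list. Put
  $$ \delta(E):=2\rk(E)-|E|,\qquad \phi(E):=2^{-(|E|+\rk(E))/2}\,|E^\ast|. $$

The subset sums of $E\stm F$ meet $|(E/F)^\ast|$ cosets of $\Sp F$, and each of
these cosets contains a translate of $F^\ast$ lying in $E^\ast$. Thus
\begin{equation}\label{e:prod}
  \phi(E)\ge\phi(F)\,\phi(E/F);\quad F\seq E.
\end{equation}
Next, as in the proof of \cite[Theorem~2]{b:lmp}, we look at the lines parallel
to a non-zero vector $e\in E$. Exactly $|(E/e)^\ast|$ of them meet
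$(E\stm e)^\ast$. A line with $x\in\{1,2,3\}$ points of $(E\stm e)^\ast$ has
$\min\{x+1,3\}\ge(x+3)/2$ points of $E^\ast$, whence
\begin{equation}\label{e:line}
  |E^\ast|\ge\tfrac32\,|(E/e)^\ast|+\tfrac12\,|(E\stm e)^\ast|.
\end{equation}
If $e$ is not a coloop, this can be written as
\begin{equation}\label{e:rec}
  \phi(E)\ge\frac34\,\phi(E/e)+\frac1{\sqrt8}\,\phi(E\stm e).
\end{equation}
Finally, a circuit of size $s\ge2$ has, up to sign, a unique non-trivial linear
relation, and all its coefficients are $\pm1$. So exactly two of its $2^s$
subset sums coincide, and the value of $\phi$ on it is
$\gamma_s:=\sqrt2\,(1-2^{-s})$. These numbers increase with $s$, and
  $$ \gamma_2=1.060\ldots,\qquad \gamma_3=1.237\ldots,\qquad
                                                \gamma_4=1.325\ldots\,. $$

\begin{proposition}\label{p:three}
Let $E$ be a sparse list over $\F_3$, of rank $r$.
\begin{itemize}
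\item[(a)] We have $\phi(E)\ge1$.
\item[(b)] If $E$ has no coloops and $\delta(E)\ge1$, then
  $\phi(E)\ge\gamma_3$.
\item[(c)] If $E$ has no coloops and no tight sublists, is not a circuit, and
  has $\delta(E)\ge2$, then $\phi(E)>1.39$.
\item[(d)] If $E$ is tight and $0\ne v\in\Sp E$, then
  $|(E\cup\{v\})^\ast|\ge3\cdot8^{(r-1)/2}$; equivalently,
  $\phi(E\cup\{v\})\ge3/4$.
\end{itemize}
\end{proposition}

\begin{proof}
We prove the four assertions together by induction on $|E|$. They are trivial
for the empty list. We first establish (a)--(c), distinguishing three cases.

\emph{Case 1: $E$ has a tight sublist $F\ne E$.} Then $E/F$ is sparse, we have
$\delta(E/F)=\delta(E)$, and $E/F$ has no coloops if $E$ has none. Assertions
(a) and (b) follow from \eqref{e:prod} and the induction hypothesis, and (c) is
vacuous.

\emph{Case 2: $E$ is tight, and no proper sublist is.} Only (a) needs a proof.
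If $r=1$, then $\phi(E)=\gamma_2>1$. Let $r\ge2$, split $E$ into two bases of
its span, and fix $e\in E$. No other member of $E$ is proportional to $e$, as
the two would form a tight sublist. Hence $E/e$ consists of two bases of its
span and one more non-zero vector, and (d) gives $\phi(E/e)\ge3/4$. The list
$E\stm e$ has $\delta(E\stm e)=1$. It has no coloops, since deleting a coloop
would leave a tight sublist. By (b) and \eqref{e:rec},
  $$ \phi(E)\ge\frac9{16}+\frac{\gamma_3}{\sqrt8}=\frac9{16}+\frac7{16}=1. $$

\emph{Case 3: $E$ has no tight sublists.} If $e$ is a coloop, then
$\phi(E)=\phi(E\stm e)\ge1$, and there is nothing more to prove. If $E$ is a
circuit, then $|E|=\delta(E)+2\ge3$ and $\phi(E)\ge\gamma_3$. Assume therefore
that $E$ has no coloops and is not a circuit; it suffices to prove (b) and (c).
By the induction hypothesis, every non-empty proper sublist $F$ without coloops
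satisfies
\begin{equation}\label{e:ih}
  \phi(F)\ge\gamma_3,\quad\text{and}\quad
                          \phi(F)\ge\gamma_4\ \text{ if }\delta(F)\ge2.
\end{equation}
(For the second estimate, either (c) applies, or $F$ is a circuit of size at
least $4$.)

Suppose first that $E\stm e$ has a coloop for some $e\in E$. Remove from $E$
the vector $e$ and all coloops of $E\stm e$; let $s\ge2$ be the number of
vectors removed, and let $F$ be the remaining list. Then $F$ has no coloops and
$\rk(F)=r-s+1$. The list $E/F$ has size $s$, rank $s-1$, and no coloops, so it
is a circuit; in particular, $F$ is non-empty. By \eqref{e:prod} and
\eqref{e:ih} we have $\phi(E)\ge\gamma_s\phi(F)>\gamma_3$, which is (b). If
$s\ge3$, then $\phi(E)\ge\gamma_3^2>1.39$. If $s=2$ and $\delta(E)\ge2$, then
$\delta(F)=\delta(E)\ge2$, and $\phi(E)\ge\gamma_2\gamma_4=45/32>1.39$. This
proves (c).

Suppose now that none of the lists $E\stm e$ has a coloop, and fix $e\in E$. As
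$E$ has no tight sublists, $E/e$ is sparse. It has no coloops, and
  $$ \delta(E/e)=\delta(E)-1,\qquad \delta(E\stm e)=\delta(E)+1. $$
If $\delta(E)\ge2$, then by \eqref{e:rec}, \eqref{e:ih}, and (b),
  $$ \phi(E)\ge\frac34\,\gamma_3+\frac{\gamma_4}{\sqrt8}=1.396\ldots, $$
as required. If $\delta(E)=1$, then $E\stm e$ is not a circuit. For otherwise
$|E|=5$, and the linear relations among the members of $E$ form a
two-dimensional space. The five coordinate functionals on this space are
non-zero and pairwise non-proportional, since neither $E$ nor any of its
one-element deletions has a coloop; over $\F_3$ this is impossible. Thus (c)
applies to $E\stm e$, and \eqref{e:rec} gives
  $$ \phi(E)\ge\frac34+\frac{1.39}{\sqrt8}=1.241\ldots>\gamma_3. $$

It remains to prove (d), for which we can now use (a) for $E$ itself. Split $E$
into two bases of its span. Modulo $v$, each of them turns into a basis of
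$(\Sp E)/\Sp\{v\}$ and one extra vector. If both extra vectors are zero, then
$E$ contains two multiples of $v$, whose subset sums fill the line $\Sp\{v\}$.
In this case $|E^\ast|\ge3\cdot8^{(r-1)/2}$, by (a) applied in the quotient.
Otherwise $r\ge2$, and by (d) the image of $E$ in the quotient has at least
$3\cdot8^{(r-2)/2}$ subset sums. Applying \eqref{e:line} to the list
$E\cup\{v\}$ and the vector $v$, we obtain
  $$ |(E\cup\{v\})^\ast|\ge\frac92\cdot8^{(r-2)/2}+\frac12\cdot8^{r/2}
       =\frac{17}{16}\cdot8^{r/2}>3\cdot8^{(r-1)/2}. \qedhere $$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:three}]
Let $E$ be the union of a maximal linearly independent subset of $B_1$ and one
of $B_2$, regarded as a list over $\F_3$. It is sparse, has size
$\rk(B_1)+\rk(B_2)$, and has rank at least $\rk(B_1)$. The result follows from
Proposition~\ref{p:three}\,(a).
\end{proof}

\section{Covering the cube by translates of a lattice}\label{s:lattice}

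Fix integers $k\ge2$ and $r\ge1$ and a prime $p$, and view the elements of
$\Z^{kr}$ as made up of $k$ blocks of $r$ coordinates. Following \cite{b:lmp},
call a lattice $\Lam\le\Z^{kr}$ \emph{$p$-oblique} if none of its vectors has
exactly one block that is non-zero modulo $p$. Let $C(\Lam)$ be the least
number of integer translates of $\Lam$ needed to cover $\{0,1\}^{kr}$.

The simplest $p$-oblique lattice consists of the vectors whose blocks add up to
zero modulo $p$. For $k<p$ it has $C(\Lam)=(k+1)^r$. Our results show that for
$p>2k$ no other lattice does better.

\begin{theorem}\label{t:cover}
If $p>2k$, then the minimum of $C(\Lam)$ over all $p$-oblique lattices
$\Lam\le\Z^{kr}$ is $(k+1)^r$. If $p=3$ and $k=2$, then this minimum is at
least $8^{r/2}$, with equality for even $r$.
\end{theorem}

\begin{proof}
By \cite[Theorem~4]{b:lmp}, whenever $k\le p$, the minimum in question equals
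the minimum of $|B_1^\ast\longp B_k^\ast|$ over all systems of $k$ bases of
$\F_p^r$. The assertions now follow from Theorems~\ref{t:main}
and~\ref{t:three}, and from the example after Theorem~\ref{t:three}.
\end{proof}

\begin{remark}
The strong form of the additive basis conjecture is the statement that the
minimum is $p^r$ for $k=p$. Theorem~\ref{t:cover} shows that for odd $p$ and
every $k\ge(p-1)/2$ the minimum is at least $((p+1)/2)^r$ when $k\le p$, since
additional bases can only enlarge the sumset. Thus the conjectured value is
correct to within a factor of $2^r$, uniformly in $p$.
\end{remark}

\appendix
\section*{Appendix: Proof of Proposition~\ref{p:weights}.}

Write $v:=u_j$ and $u:=u_{j+1}$. Then $v>u\ge1$ and
\begin{equation}\label{e:uv}
  v\longp v^j=u\longp u^{j+1}=k.
\end{equation}
Denote the left-hand side of the required inequality by $L(x)$ and the
right-hand side by $R(x)$. Observe that $p\ge2k+1\ge2j+3$.

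If $1\le x\le j+1$, then by \eqref{e:uv},
  $$ L(x)=k+1-\sum_{i=0}^{j-x}u^i,\qquad R(x)=k+1-\sum_{i=0}^{j-x}v^i. $$
So $L(x)\ge R(x)$, with equality only for $x\ge j$. If $j+1<x<p$, then
  $$ L(x)=k+1+\sum_{i=1}^{x-j-1}u^{-i}>k+1+\sum_{i=1}^{x-j-1}v^{-i}=R(x). $$

In the remaining case $x=p$ we have to show that
  $$ \sum_{i=1}^{p-j-2}u^{-i}>\sum_{i=1}^{p-j-1}v^{-i}. $$
Since $p-j-2\ge j+1$, and since $u^{-i}>v^{-i-1}$ for every $i\ge1$, it
suffices to prove that
  $$ \sum_{i=1}^{j+1}u^{-i}>\sum_{i=1}^{j+2}v^{-i}. $$
By \eqref{e:uv}, the two sides are equal to $k/u^{j+2}$ and
$(k+1+1/v)/v^{j+1}$, respectively. Multiplying the sums in \eqref{e:uv} by
$v-1$ and $u-1$ gives $v^{j+1}=(k+1)v-k$ and $u^{j+2}=(k+1)u-k$, so that
$v^{j+1}-u^{j+2}=(k+1)(v-u)$. Our goal therefore takes the form
\begin{equation}\label{e:goal}
  k(k+1)(v-u)>\Big(1+\frac1v\Big)u^{j+2}.
\end{equation}

Let $s_i:=v\longp v^i$ for $i\in[1,j]$, and let $s_0:=0$. As $s_{i-1}\ge i-1$
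and $v^i\ge1$, we have
  $$ iv^i\le v^i\Big(s_{i-1}+\frac{v^i+1}2\Big)
                  =\frac{s_i(s_i+1)}2-\frac{s_{i-1}(s_{i-1}+1)}2. $$
Summing over $i$ and using $s_j=k$, we get $\sum_{i=1}^jiv^i\le k(k+1)/2$.
Hence, by \eqref{e:uv},
  $$ u^{j+1}=\sum_{i=1}^j(v^i-u^i)\le(v-u)\sum_{i=1}^jiv^{i-1}
                                           \le\frac{k(k+1)(v-u)}{2v}. $$
It follows that $k(k+1)(v-u)\ge2vu^{j+1}>2u^{j+2}$, which implies
\eqref{e:goal}. \qed

\end{document}
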